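\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title[Failure of higher integrability just beyond $A_2$]{Failure of higher integrability for all nontrivial solutions of a degenerate elliptic PDE just beyond $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

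\begin{abstract}
In every dimension $n\ge2$ we construct one weight $w\in\bigcap_{r>2}A_r$ for which no nonconstant finite energy solution of $\div(w\nabla u)=0$, on any open set, has $\nabla u\in L^p(w^s)$ for any $p>2$ and $s\in\R$. The construction also answers a question of Schikorra and Ulmer. In addition we determine all $(n,p,s)$ for which Calder\'on--Zygmund estimates fail beyond $A_2$, and show that within $A_2$ the optimal gain of integrability is of order $1/[w]_{A_2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the integrability of the gradient of solutions to
\begin{equation}\label{eq:pde}
\div(w\nabla u)=\div(wF)
\end{equation}
when $w$ belongs to every Muckenhoupt class $A_r$ with $r>2$. Schikorra and Ulmer \cite{SU26} showed, in dimensions one and two, that Calder\'on--Zygmund estimates do not hold uniformly over such weights. Our main result, Theorem~\ref{th:main}, gives in each dimension $n\ge2$ a single such weight for which \emph{every} nontrivial solution fails to gain integrability.

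A weight is a function $w>0$ a.e.\ with $w,w^{-1}\in L^1_{loc}(\R^n)$. Writing $\av{\cdot}_Q$ for the mean over a cube $Q$, its characteristic is
\[
[w]_{A_r}:=\sup_Q\,\av{w}_Q\,\av{w^{-\frac1{r-1}}}_Q^{\,r-1}.
\]
We call $u\in W^{1,1}_{loc}(U)$ a \emph{solution} in an open set $U$ if $w|\nabla u|^2$ and $w|F|^2$ are locally integrable and \eqref{eq:pde} holds in distributions. The estimate under discussion, on the unit ball $\B^n$, is
\begin{equation}\label{eq:CZ}
\int_{\frac12\B^n}w^s|\nabla u|^p\le\Gamma\Big(\int_{\B^n}w^s|F|^p+\|u\|_{L^\infty(\B^n)}^p\int_{\B^n}w^s\Big).
\end{equation}
For $A_2$ weights it is true when $p$ is near $2$. We prove this in the following quantitative form.

\begin{theorem}\label{th:positive}
There is $c_n>0$ with the following property. If $[w]_{A_2}\le K$, then every solution in $\B^n$ satisfies \eqref{eq:CZ} with $\Gamma=\Gamma(n,K)$ whenever
\[
2\le p\le 2+\frac{c_n}{K},\qquad s\in\Big\{1,\frac p2\Big\}.
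\]
\end{theorem}

That some gain occurs is well known. It is due to Meyers \cite{Mey63} for uniformly elliptic equations. For the degenerate theory, which goes back to \cite{FKS82}, see \cite{CMP18,CUMR18,BDGP22} and \cite[Theorem 1.1]{SU26}. Isralowitz and Moen \cite{IM} treat matrix weights, starting from Poincar\'e inequalities with constants polynomial in $K$. In the uniformly elliptic case, Iwaniec and Sbordone \cite{IS01} obtained a gain inversely proportional to the ellipticity ratio. We are not aware of an earlier proof of the range $c_n/K$ for $A_2$ weights.

This range is optimal up to the value of $c_n$, by a familiar example. For $0<\theta<1$ the weight $|x_1|^{1-\theta}$ has $A_2$ characteristic at most $C/\theta$, and $u=\sgn(x_1)|x_1|^\theta$ is a solution with $F=0$. The left side of \eqref{eq:CZ} is infinite for $p\ge2/(1-\theta)$ and $s\le p/2$.

We turn to weights for which only $[w]_{A_r}$, $r>2$, is controlled. Particular weights outside $A_2$ can have a good regularity theory \cite{FKS82,Nys26}. In general, the main theorem of \cite{SU26} says the following. Let $n\in\{1,2\}$, $p>2$ and $1\le s<p-1$. For each $\Gamma$ there are a weight with $[w]_{A_r}\le C_r$ for all $r>2$, a Lipschitz $u$ and a bounded $F$ that violate \eqref{eq:CZ}. Dimensions $n\geq3$ and the other exponents are not covered there. We settle all of these cases, using weights that satisfy
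\begin{equation}\label{eq:Ar}
w\le1,\qquad [w]_{A_r}\le 90\,\frac{r-1}{r-2}\quad\text{for all }r>2.
\end{equation}

\begin{theorem}\label{th:exponents}
Let $n\ge1$, $1<p<\infty$ and $s\in\R$. Assume that
\[
(p,s)\ne(2,1)\quad\text{if }n\ge2,\qquad\qquad s\ne p-1\quad\text{if }n=1.
\]
Then for every $\Gamma>0$ there are a Lipschitz weight $w$ with $\inf w>0$ and \eqref{eq:Ar}, a function $u\in C^1_c(\B^n)$ and a bounded $F$ which satisfy \eqref{eq:pde} and violate \eqref{eq:CZ}.

In the excluded cases, \eqref{eq:CZ} holds with $\Gamma=\Gamma(n,p)$ for all weights and all Lipschitz solutions.
\end{theorem}

In Theorem~\ref{th:exponents}, as in \cite{SU26}, the weight depends on $\Gamma$, the datum $F$ is specially chosen, and the gradient is bounded. A remark in the introduction of \cite{SU26} asks for an actual loss of integrability: a finite energy solution with $F=0$ and boundary values $x_1$ such that $\int_{\frac12\B^n}w|\nabla u|^p=\infty$ for all $p>2$. Our main theorem provides one, for a weight whose other nontrivial solutions all lose integrability as well.

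\begin{theorem}\label{th:main}
Let $n\ge2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous with $\Phi(t)/t^2\to\infty$ as $t\to\infty$. There is a periodic weight $w$ satisfying \eqref{eq:Ar} with the following properties.
\begin{enumerate}
\item Let $u$ be a solution in an open set $U\subset\R^n$, with $\sqrt w\,F\in L^q(U)$ for some $q>2$. Then either $\nabla u=F$ a.e.\ in $U$, or
\begin{equation}\label{eq:blowup}
\int_Uw^s|\nabla u|^p=\infty\qquad\text{for all }p>2\text{ and all }s\in\R.
\end{equation}
\item Let $u$ be a solution in an open set $U$, and let $0<\tau<1$. If
\[
\int_U\Phi(\sqrt w\,|F|)+\int_{U\cap\{w>\tau\}}\Phi(|\nabla u|)<\infty,
\]
then $\nabla u=F$ a.e.\ in $U\cap\{w>\tau\}$.
\item There is exactly one $u\in x_1+W_0^{1,1}(\B^n)$ with $\int_{\B^n}w|\nabla u|^2<\infty$ and $\div(w\nabla u)=0$ in $\B^n$. It satisfies $|u|\le1$, and \eqref{eq:blowup} holds for every nonempty open $U\subset\B^n$.
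\end{enumerate}
\end{theorem}

The alternative $\nabla u=F$ cannot be removed, since such pairs solve \eqref{eq:pde} for every weight. Apart from it, for $p>2$ and $s\le p/2$ the left side of \eqref{eq:CZ} is infinite whenever the right side is finite. Part (2) excludes any prescribed Orlicz gain, even on the set where $w$ is close to $1$. The uniqueness in part (3) shows that the example does not depend on a choice of energy space.

The bound \eqref{eq:Ar} in Theorem~\ref{th:main} is optimal up to a dimensional factor. By the sharp openness property \cite{HPR12}, a weight in $A_r$, $r>2$, lies in $A_{r-\eps}$ for $\eps=c(n)(r-1)/[w]_{A_r}$. So a weight with $[w]_{A_r}\le c(n)\frac{r-1}{r-2}$ for even one $r>2$ is in $A_2$, and Theorem~\ref{th:positive} applies to it.

Convex integration, as used in \cite{AFS08,SU26}, builds a coefficient together with one solution. To reach all solutions we build the coefficient together with \emph{test functions}, as in the method of oscillating test functions of Murat and Tartar \cite{MT97}. The building block is a thin, almost insulating wall with many small holes. This is a weighted version of the Neumann sieve \cite{Dam85,Mur85}, designed so that its $A_r$ characteristics stay bounded. A current that crosses the wall must concentrate a definite amount of energy near the holes, where the weight of the wall equals $1$. This is why the value of $s$ plays no role. The weight in Theorem~\ref{th:main} is an infinite product of such sieves.

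\begin{remark}
Theorem~\ref{th:main} is false for $n=1$: if $wu'$ is constant and $w \le 1$, then $w^p|u'|^p$ is bounded. The question from \cite{SU26} still has a positive answer there. On $(-1,1)$ take $w=|x|\log^2(e^2/|x|)$ and $u=2\sgn(x)/\log(e^2/|x|)$. Then $wu'=2$ and $u(\pm1)=\pm1$, and $w|u'|^p$ is integrable near $0$ for $p=2$ but for no $p>2$.
\end{remark}

\subsection*{Notation}
Cubes are axis-parallel, and suprema of measurable functions are essential suprema. Periodic means $\Z^n$-periodic, and an integral over a periodic set is taken in $\T^n=\R^n/\Z^n$. We write $d(t)=\dist(t,\Z)$ and $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$.

We use two classical facts about $\div(a\nabla\,\cdot)$ when $a$ is Lipschitz and bounded between positive constants. The first is the $C^{1,\alpha}$ theory, in the interior and up to a smooth boundary \cite[Section 8.11]{GT}. The second is unique continuation: a solution of the homogeneous equation in a connected open set which is constant on a ball is constant \cite{GL86}.

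\subsection*{Outline}
Section~\ref{s:exponents} constructs the sieve and deduces Theorem~\ref{th:exponents}. Section~\ref{s:main} iterates the sieve to prove Theorem~\ref{th:main}. Theorem~\ref{th:positive} is independent of both and is proved in Appendix~\ref{s:positive}.

\section{Proof of Theorem~\ref{th:exponents}}\label{s:exponents}

We control all the $A_r$ characteristics by one quantity. Let $[w]_*$ be the least constant such that
\[
\big|\{x\in Q:\ w(x)<t\sup\nolimits_Qw\}\big|\le[w]_*\,t\,|Q|\qquad\text{for all cubes $Q$ and all }t>0.
\]
This is the $(C,1)$-good condition of Kleinbock and Margulis \cite{KM98}. It is invariant under dilations and under permutations of the coordinates.

\begin{lemma}\label{la:good}
\begin{enumerate}
\item For $r>2$ we have $[w]_{A_r}\le e\,[w]_*\frac{r-1}{r-2}$. In particular, \eqref{eq:Ar} holds if $w\le1$ and $[w]_*\le32$.
\item Let $m\ge1$, let $g:\R\to(0,\frac12]$ be $1$-Lipschitz, and set
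\[
\alpha(y)=\dist(y_1,m\Z)+g(y_2),\qquad a(y)=\frac{\alpha(y)}{\max\{\alpha(y),d(y_2)\}}.
\]
Then $[\alpha]_*\le10$ and $[a]_*\le30$. The bound for $\alpha$ also holds if $n=1$ and $g$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With respect to $dx/|Q|$, the decreasing rearrangement of $(\sup_Qw)/w$ at $t\in(0,1)$ is at most $[w]_*/t$. Hence
\[
[w]_{A_r}\le[w]_*\Big(\int_0^1t^{-\frac1{r-1}}\,dt\Big)^{r-1}=[w]_*\,\frac{r-1}{r-2}\Big(1+\frac1{r-2}\Big)^{r-2}.
\]

(2) Let $Q$ have side $\ell$, and put $A=\sup_Q\alpha$. Then $\frac12\min\{\ell,m\}\le A\le m$. We may assume that $t<\frac12$ and that $Q\cap\{\alpha<tA\}$ is nonempty. The oscillation of $\alpha$ on $Q$ is at most $2\ell$, so $A\le4\ell$. The set in question lies in $\{\dist(y_1,m\Z)<tA\}$, so its relative measure in $Q$ is at most $2tA(\frac1\ell+\frac1m)\le10t$.

Next let $b=\inf_Qd(y_2)$. Then $\sup_Qa\le A/\max\{A,b\}$, and $d(y_2)\le b+\min\{\ell,1\}\le b+2A$ on $Q$. Therefore
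\[
a\ge\frac{\alpha}{3\max\{A,b\}}\ge\frac{\alpha}{3A}\sup_Qa\qquad\text{on }Q,
\]
and so $[a]_*\le3[\alpha]_*$.
\end{proof}

The next proposition is the sieve. In it, $E$ is the field produced by a unit voltage, $\kappa$ is the effective conductivity, and $\sigma$ is a unit current that passes only through the holes. The point is that $1-\kappa$ stays comparable to $\eta$, however thin the wall $S$ is.

\begin{proposition}\label{pr:sieve}
Let $n\ge2$ and $0<\eta\le1$, and let $m\ge16/\eta$ be an integer. Set
\[
S=\{d(x_1)<\tfrac1{2m}\},\qquad S'=\{d(x_1)<m^{-1/2}\}.
\]
There are periodic Lipschitz functions $a,\chi,\xi$ of $(x_1,x_2)$ and a number $0<\kappa\le1-\eta/17$ such that, with $E=e_1+\nabla\chi$ and $\sigma=e_1+\nabla^\perp\xi$, the following hold.
\begin{enumerate}
\item $0<a\le1$, $a=1$ off $S$, $[a]_*\le30$ and $\int_Sa^{-1}\le3\eta$.
\item $\sigma=e_1$ a.e.\ off $S$, $\sigma=0$ on $\{a<1\}$, and $\int_S|\sigma|^2\le3\eta$.
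\item $\div(aE)=0$, $\int_{\T^n}aE=\kappa e_1$, $\int_{\T^n}a|E|^2=\kappa$, and
\[
\int_{\T^n\setminus S}E\cdot e_1=\kappa\Big(1-\frac1m\Big),\qquad\int_{\T^n\setminus S'}|E-\kappa e_1|^2\le\frac Cm.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=\eta m\ge16$ and $\delta=e^{-L}$. We work on the period $|x_1|\le\frac12$ in the variables $y=mx$, and abbreviate $z=d(y_2)\in[0,\frac12]$. If $h(y_1,y_2)$ is $1$-periodic in $y_2$, then
\[
\int_Sh\,dx=\frac1m\int_Yh\,dy,\qquad Y=(-\tfrac12,\tfrac12)^2.
\]
Since $t^2e^{-t}\le1$ for $t\geq 0$, we have
\begin{equation}\label{eq:calc}
Lz^{-2}e^{-L/(2z)}\le4/L\le1\qquad(z>0).
\end{equation}

\underline{Step 1: the weight.} With the convention $e^{-L/0}=0$, define
\[
g=\max\{2\delta-z,\ e^{-L/z}\},\qquad a=\frac{|y_1|+g}{\max\{|y_1|+g,\ z\}}.
\]
We have $0<g\le2\delta$, and $g$ is $1$-Lipschitz by \eqref{eq:calc}. So $a$ is positive and Lipschitz, and $[a]_*\le30$ by Lemma~\ref{la:good}. Moreover,
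\begin{equation}\label{eq:channel}
a=1\quad\text{where}\quad z\le\rho(y_1):=\min\big\{\max\{|y_1|,\delta\},\tfrac12\big\},
\end{equation}
and in particular $a=1$ off $S$. For fixed $y_2$,
\[
\int_{\{a<1\}}a^{-1}\,dy_1=2z\log_+(z/g)\le2L.
\]
Thus $\int_Sa^{-1}\le(1+2L)/m\le3\eta$.

\underline{Step 2: the current.} For $|y_2|\le\frac12$ let
\[
\Psi=\max\Big\{-\frac12,\min\Big\{\frac12,\frac{y_2}{2\rho(y_1)}\Big\}\Big\},\qquad\xi=\frac{\Psi-y_2}m.
\]
The function $\xi$ vanishes for $|y_2|=\frac12$ and for $|y_1|\ge\frac12$. We extend it with period $1$ in $y_2$ and period $m$ in $y_1$. Then $\sigma=\nabla_y^\perp\Psi$ equals $e_1$ off $S$. It vanishes where $z>\rho$, hence on $\{a<1\}$ by \eqref{eq:channel}. Where $z<\rho$ we have $|\sigma|^2\le1/(2\rho^2)$. Therefore
\[
\int_S|\sigma|^2\le\frac1m\int_{-1/2}^{1/2}\frac{dy_1}{\rho(y_1)}\le\frac{2+2L}m\le3\eta.
\]

\underline{Step 3: the conductivity.} Let $\kappa>0$ be the minimum of $\int_{\T^2}a|e_1+\nabla\chi|^2$ over $\chi\in W^{1,2}(\T^2)$. To bound it, we construct a function that jumps across $S$ at a controlled cost. With $\Pi(t)=\max\{0,\min\{1,t\}\}$, set
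\[
\zeta_1=\Pi\Big(\frac{\log(\max\{|y_1|,z\}/(2\delta))}{L-\log4}\Big),\qquad
\zeta_2=\Pi\Big(2+\frac{2z}L\log|y_1|\Big),
\]
and $\zeta=\frac12\sgn(y_1)\min\{\zeta_1,\zeta_2\}$. Suppose $|y_1|\le e^{-L/(2\delta)}$. Then $\zeta_1=0$ if $z\le2\delta$, and $\zeta_2=0$ if $z>2\delta$. So $\zeta$ vanishes near $\{y_1=0\}$ and is Lipschitz. Also $\zeta=\pm\frac12$ for $\pm y_1\ge\frac12$.

Integrating over concentric squares gives
\[
\int_Y|\nabla_y\zeta_1|^2=\frac8{L-\log4}\le\frac{16}L.
\]
Up to a null set, the gradient of $\zeta_2$ contributes to $\nabla\zeta$ only on
\[
Y'=Y\cap\{\zeta_1>0\}\cap\{e^{-L/z}\le|y_1|\le e^{-L/(2z)}\}.
\]
On $Y'$ we have $|y_1|\le\delta$, and hence $z>2\delta$. It follows that $g=e^{-L/z}\le|y_1|$ and $a\le2|y_1|/z$ there. By \eqref{eq:calc}, on $Y'$ we also have
\[
|\partial_{y_2}\zeta_2|\le\frac2z\le\frac{2z}{L|y_1|}=|\partial_{y_1}\zeta_2|.
\]
Consequently
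\[
\int_{Y'}a|\nabla_y\zeta_2|^2\le\int_{Y'}\frac{16z}{L^2|y_1|}\,dy\le\frac{16}L.
\]
Altogether $\int_Sa|\nabla_x\zeta|^2\,dx\le m\cdot\frac14\cdot\frac{32}L=\frac8\eta$.

Let $v_0(x_1)$ be the odd function with $v_0'=0$ on $S$ and $v_0'=\frac m{m-1}$ off $S$. For $0\le\theta\le1$, the function $(1-\theta)v_0+\theta\zeta-x_1$ vanishes at $x_1=\pm\frac12$, so it is a competitor. As $\nabla v_0$ and $\nabla\zeta$ live on disjoint sets,
\[
\kappa\le\min_\theta\Big((1-\theta)^2\frac m{m-1}+\theta^2\frac8\eta\Big)=\Big(1-\frac1m+\frac\eta8\Big)^{-1}\le\Big(1+\frac\eta{16}\Big)^{-1}\le1-\frac\eta{17}.
\]

\underline{Step 4: the field.} Let $\chi$ be the minimizer with mean zero. Then $\div(aE)=0$, so $\chi\in C^1$. By uniqueness, $\chi$ is even and $\frac1m$-periodic in $x_2$. Testing the equation with $\chi$ gives $\int aE\cdot e_1=\int a|E|^2=\kappa$, and evenness gives $\int aE\cdot e_2=0$.

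The flux $\int_0^1aE\cdot e_1\,dx_2$ does not depend on $x_1$, so it equals $\kappa$. Hence, off $S$, the field $X=E-\kappa e_1$ has mean zero in $x_2$ for each $x_1$. This gives the formula for $\int_{\T^n\setminus S}E\cdot e_1$. The components of $X$ are harmonic off $\overline S$ and $\frac1m$-periodic in $x_2$. Poincar\'e's inequality in $x_2$ and Caccioppoli's inequality now give
\[
\int_{\T^n\setminus S'}|X|^2\le\frac1{m^2}\int_{\T^n\setminus S'}|\partial_2X|^2\le\frac Cm\int_{\T^n\setminus S}|X|^2\le\frac Cm.\qedhere
\]
\end{proof}

From now on we write
\[
E^0=\tfrac m{m-1}\one_{\R^n\setminus S}\,e_1.
\]
Note that $aE^0=E^0$, and that $E^0-E$ is the gradient of a periodic Lipschitz function.

\begin{proof}[Proof of Theorem~\ref{th:exponents}]
For a positive periodic Lipschitz weight $a$, let $\mathcal P$ be the orthogonal projection of $L^2(\T^n,a\,dx;\R^n)$ onto gradients of periodic functions. Thus $\mathcal PF=\nabla v$ means $\div(a\nabla v)=\div(aF)$, and $v\in C^1$ if $F$ is smooth. Let $N(a,p,s)$ be the supremum of $\|\mathcal PF\|_{L^p(a^s)}/\|F\|_{L^p(a^s)}$ over smooth $F\neq0$. By mollification and Fatou's lemma, allowing bounded $F$ does not change it.

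We claim that $N(a,p,s)$ is unbounded over weights with $a\le1$ and $[a]_*\le30$. Since $\mathcal P$ is symmetric for the pairing $\int aF\cdot G$, duality gives
\[
N(a,p,s)=N(a,p',s'),\qquad p'=\frac p{p-1},\quad s'=\frac{p-s}{p-1}.
\]
Here $s>p-1$ if and only if $s'<p'-1$. So it suffices to consider the three cases below.

In the first two we take $a$ from Proposition~\ref{pr:sieve} with $\eta=1$, and let $m\to\infty$. We have $\|E^0\|_{L^p(a^s)}\le2$, and $\mathcal PE^0=E^0-E$ equals $-E$ on $S$. Since $\int_{\T^n}E\cdot\sigma=\int_{\T^n}E\cdot e_1=1$,
\begin{equation}\label{eq:drop}
\int_SE\cdot\sigma=\int_SE\cdot e_1=1-\kappa\Big(1-\frac1m\Big)\ge\frac1{17}.
\end{equation}

\underline{Case 1}: $n\ge2$ and $p>2$. As $a=1$ wherever $\sigma\ne0$, H\"older's inequality and \eqref{eq:drop} give
\[
\tfrac1{17}\le\sqrt3\,m^{\frac1p-\frac12}\|E\|_{L^p(S,a^s)}.
\]

\underline{Case 2}: $n\ge2$ and $s<p-1$. Put $\theta=\max\{s,0\}/(p-1)<1$. Then $\int_Sa^{-s/(p-1)}\le(\int_Sa^{-1})^\theta m^{\theta-1}\le3m^{\theta-1}$, and \eqref{eq:drop} gives
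\[
\tfrac1{17}\le(3m^{\theta-1})^{1/p'}\|E\|_{L^p(S,a^s)}.
\]

\underline{Case 3}: $n=1$ and $s<p-1$. Take $a=d+\delta$ with $0<\delta\le\frac12$, which is admissible by Lemma~\ref{la:good}, and $F=\one_{\{d>1/4\}}$. Then $\mathcal PF=F-(2a\int_\T a^{-1})^{-1}$. As $\delta\to0$ the norm of $F$ stays bounded, while
\[
\|\mathcal PF\|_{L^p(a^s)}^p\ge c(p,s)\,\delta^{s-p+1}|\log\delta|^{-p}\to\infty.
\]

This proves the claim. Given $\eps>0$, we can therefore choose $a$, a smooth $F_0$ and $\nabla v=\mathcal PF_0$ with $\|\nabla v\|_{L^p(a^s)}=1$ and $\|F_0\|_{L^p(a^s)}\le\eps$. Take $\psi\in C_c^\infty(\B^n)$ with $\psi=1$ on $\frac12\B^n$ and $\|1-\psi\|_{L^p(\B^n)}\le\eps$. For $k\in\mathbb N$ set
\[
w(x)=a(kx),\qquad u(x)=k^{-1}\psi(x)v(kx),\qquad F(x)=F_0(kx)+\nabla u(x)-(\nabla v)(kx).
\]
Then \eqref{eq:pde} and \eqref{eq:Ar} hold. As $k\to\infty$, periodic averaging gives
\[
\int_{\frac12\B^n}w^s|\nabla u|^p\to|\tfrac12\B^n|,\qquad\limsup\|F\|_{L^p(\B^n,w^s)}\le C\eps,\qquad\|u\|_{L^\infty}^p\int_{\B^n}w^s\to0.
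\]
So \eqref{eq:CZ} fails for small $\eps$ and large $k$.

It remains to treat the excluded cases. For $(p,s)=(2,1)$, estimate \eqref{eq:CZ} is Caccioppoli's inequality. Let $n=1$ and $s=p-1$. Put $R=\int_{-1}^1w^{-1}$, and let $\|\cdot\|$ be the norm of $L^p((-1,1),w^{p-1})$. We have $u'=F+b/w$ for a constant $b$, and $\int|h|\le\|h\|R^{1/p'}$ for every $h$. Applying this to $h=F$ and $h=1$,
\[
|b|R\le2\|u\|_{L^\infty}+\int_{-1}^1|F|\le\big(\|u\|_{L^\infty}\|1\|+\|F\|\big)R^{1/p'}.
\]
Since $\|b/w\|=|b|R^{1/p}$, we conclude that $\|u'\|\le2\|F\|+\|u\|_{L^\infty}\|1\|$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

Making $\Phi$ smaller strengthens the theorem, so we assume $\Phi(t)\le t^2\log(e+t)$. Define
\[
\omega(m)=\Big(m^{-1/4}+\sup_{t\ge m^{1/8}}\frac{t^2}{\Phi(t)}\Big)^{1/2},
\]
which tends to $0$ as $m\to\infty$.

We first turn Proposition~\ref{pr:sieve} into a statement about test functions. Put $\gamma=\frac m{m-1}-\kappa\ge\eta/17$. The planar field $\kappa\sigma-aE$ is bounded, periodic, divergence free and has mean zero. So there are periodic Lipschitz functions $\varphi,\beta$ with
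\[
\nabla\varphi=\frac{E^0-E}\gamma,\qquad D:=\nabla^\perp\beta=\frac{\kappa\sigma-aE}\gamma.
\]
With $H=-\kappa\gamma^{-1}\one_S\,\sigma$ we obtain
\begin{equation}\label{eq:identity}
a\nabla\varphi-D=\one_{\R^n\setminus S}\,e_1+H,\qquad H=0\text{ off }S\cap\{a=1\}.
\end{equation}
By the proposition, the function $R=|H|+a^{-1/2}|D|$ satisfies
\begin{equation}\label{eq:R}
\int_{\T^n}R^2\le\frac C{\eta^2},\qquad\int_{\T^n\setminus S'}R^2\le\frac C{\eta^2m}.
\end{equation}

We now define positive periodic Lipschitz weights $w_j$ inductively, starting from $w_0=1$ and $\eps_1=\frac12$. Given $w_{j-1}$ and $\eps_j$, set
\[
\eta_j=\frac{\eps_j\min w_{j-1}}{3\cdot2^n},
\]
and choose an integer $m_j\ge16/\eta_j$ with
\begin{equation}\label{eq:m}
\omega(m_j)\le\eta_j/j.
\end{equation}
Let $i(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$. Carry out the construction above with $(\eta_j,m_j)$, permuting the coordinates so that $x_{i(j)}$ takes the role of $x_1$. Let $M_j\ge1$ bound $|\varphi|$, $|\beta|$, $|\nabla\varphi|$, $|D|$ and $|H|$. Choose an integer
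\begin{equation}\label{eq:k}
k_j\ge jM_j(1+\Lip w_{j-1})
\end{equation}
so large that $\sup_Qw_{j-1}\le\frac{31}{30}\inf_Qw_{j-1}$ on all cubes of side at most $1/k_j$.

Let $a_j,D_j,H_j,R_j$ be the compositions of $a,D,H,R$ with $x\mapsto k_jx$. Put
\[
S_j=k_j^{-1}S,\quad S_j'=k_j^{-1}S',\quad\varphi_j(x)=k_j^{-1}\varphi(k_jx),\quad\beta_j(x)=k_j^{-1}\beta(k_jx).
\]
The relations \eqref{eq:identity} and \eqref{eq:R} hold for these rescaled objects, with $e_{i(j)}$ in place of $e_1$. Finally set $w_j=w_{j-1}a_j$, and choose
\begin{equation}\label{eq:eps}
0<\eps_{j+1}\le\min\{\eps_j/2,\ (jM_j)^{-2}\}.
\end{equation}
For part (3) we will impose one more upper bound \eqref{eq:eps2} on $\eps_{j+1}$, which depends only on $j$ and $w_j$.

The sequence $w_j$ decreases. We define
\[
w=\lim_{j\to\infty}w_j,\qquad Z_j=\bigcup_{l>j}S_l,
\]
so that $w=w_j$ off $Z_j$.

\begin{lemma}\label{la:product}
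The function $w$ is a weight satisfying \eqref{eq:Ar}, and $\int_{Z_j}w^{-1}\le2\eps_{j+1}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By the choice of $\eta_l$ we have $\int_{S_l}w_l^{-1}\le\eps_l$. Since $w_l=w_{l-1}$ off $S_l$,
\[
\one_{Z_j}w^{-1}\le\sum_{l>j}\one_{S_l}w_l^{-1}.
\]
This proves the integral bound. Taking $j=0$ gives $\int_{\T^n}w^{-1}\le2$.

Next we show that $[w_j]_*\le\max\{31,[w_{j-1}]_*+\eps_j\}$. Fix a cube $Q$ and $t>0$, and let $\Omega=Q\cap\{w_j<t\sup_Qw_j\}$.

If $Q$ has side at most $1/k_j$, then $\Omega\subset\{a_j<\frac{31}{30}t\sup_Qa_j\}$. Hence $|\Omega|\le31t|Q|$.

Otherwise $Q$ lies in a cube of at most twice its side whose side is a multiple of $1/k_j$. Since $w_j<t$ on $\Omega$, periodicity gives
\[
|\Omega\cap S_j|\le\frac t{\min w_{j-1}}\int_{Q\cap S_j}a_j^{-1}\le\frac{t\,2^n\cdot3\eta_j}{\min w_{j-1}}|Q|=\eps_jt|Q|.
\]
The rest of $\Omega$ lies in $\{w_{j-1}<t\sup_Qw_{j-1}\}$, which proves the recursive bound.

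It follows that $[w_j]_*\le32$ for all $j$. A point with $w<t\sup_Qw$ satisfies $w_j<t\sup_Qw_j$ for all large $j$. So $[w]_*\le32$ by Fatou's lemma, and Lemma~\ref{la:good} applies.
\end{proof}

By the Cauchy--Schwarz inequality, for every bounded measurable $V$ and every field $X$,
\begin{equation}\label{eq:tail}
\int_{V\cap Z_j}|X|\le C(V)\,\eps_{j+1}^{1/2}\,\|X\|_{L^2(V,w)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts (1) and (2)]
We begin with part (2). Put $G=\nabla u-F$. Fix $\psi\in C_c^\infty(U)$, let $V$ be its support, and set
\[
\psi_j=\psi\,(w_{j-1}-\tau)_+.
\]
In this proof, constants may depend on $u,F,\Phi,\psi,\tau$, but not on $j$. By \eqref{eq:tail} and \eqref{eq:eps},
\begin{equation}\label{eq:tail2}
M_j\int_{V\cap Z_j}(|G|+|F|)\le\frac Cj.
\end{equation}

The field $wG$ is locally integrable and divergence free, and $u\in W^{1,1}_{loc}$. Hence, with $\nabla^\perp$ taken in the permuted coordinates of step $j$,
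\[
\int wG\cdot\nabla(\psi_j\varphi_j)=0,\qquad\int\nabla u\cdot\nabla^\perp(\psi_jw_{j-1}\beta_j)=0.
\]
We have $|\varphi_j|,|\beta_j|\le M_j/k_j$. So by \eqref{eq:k}, the terms in which the derivative does not fall on $\varphi_j$ or $\beta_j$ are $O(1/j)$. In what remains of the first integral we replace $w$ by $w_j=w_{j-1}a_j$, at a cost $O(1/j)$ by \eqref{eq:tail2}. Subtracting the two identities gives
\[
\int\psi_jw_{j-1}\big(a_j\nabla\varphi_j\cdot G-D_j\cdot\nabla u\big)=O(1/j).
\]
Since $\nabla u=G+F$, identity \eqref{eq:identity} turns this into
\begin{equation}\label{eq:key}
\int_{V\setminus S_j}\psi_jw_{j-1}\,G\cdot e_{i(j)}=\int_V\psi_jw_{j-1}\big(D_j\cdot F-H_j\cdot G\big)+O(1/j).
\end{equation}

We claim that the integral on the right is $O(1/j)$ too. For the part over $Z_j$ this is \eqref{eq:tail2}. Off $Z_j$ we have $w=w_{j-1}a_j$, and hence $w_{j-1}\le a_j^{-1/2}\sqrt w$. If in addition $\psi_jH_j\ne0$, then $a_j=1$ and $w=w_{j-1}>\tau$. So off $Z_j$ the integrand is bounded by $CR_jh$, where
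\[
h=\sqrt w\,|F|+\one_{\{w>\tau\}}|\nabla u|\in L^2(V).
\]
Split each of the two summands of $h$ at height $m_j^{1/8}$. Since $|V\cap S_j'|\le Cm_j^{-1/2}$, the hypothesis of part (2) gives
\[
\|h\|_{L^2(V\cap S_j')}\le C\omega(m_j).
\]
Together with \eqref{eq:R} and \eqref{eq:m}, this yields
\[
\int_VR_jh\le\frac C{\eta_j}\|h\|_{L^2(V\cap S_j')}+\frac C{\eta_j\sqrt{m_j}}\|h\|_{L^2(V)}\le\frac{C\omega(m_j)}{\eta_j}\le\frac Cj,
\]
as claimed.

Almost every point lies in only finitely many $S_j$. Fix $i$, and let $j\to\infty$ in \eqref{eq:key} along $i(j)=i$. Dominated convergence gives
\[
\int\psi\,(w-\tau)_+\,w\,G\cdot e_i=0.
\]
As $\psi$ and $i$ are arbitrary, $G=0$ a.e.\ in $U\cap\{w>\tau\}$. This proves part (2).

For part (1), suppose that $\int_Uw^s|\nabla u|^p<\infty$ for some $p>2$ and $s\in\R$. Then $\nabla u\in L^p(U\cap\{w>\tau\})$ for every $\tau\in(0,1)$. Since $\Phi(t)\le t^2\log(e+t)$, part (2) applies on every bounded open subset of $U$, for every $\tau$. Hence $\nabla u=F$ a.e.\ in $U$.
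\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (3)]
Let $u_j\in C^1(\overline{\B^n})$ solve $\div(w_j\nabla u_j)=0$ with boundary values $x_1$. For bounded $f$, let $\phi_{j,f}\in C^1(\overline{\B^n})$ solve $-\div(w_j\nabla\phi_{j,f})=f$ with zero boundary values. There is $\Lambda_j$, depending only on $w_j$, such that
\[
|\nabla u_j|\le\Lambda_j,\qquad|\nabla\phi_{j,f}|\le\Lambda_j\|f\|_{L^\infty}.
\]
Let $B_1,B_2,\dots$ list the balls in $\B^n$ with rational center and radius. By unique continuation, $b_j:=\min_{l\le j}\int_{B_l}|\nabla u_j|>0$. The additional requirement announced after \eqref{eq:eps} is
\begin{equation}\label{eq:eps2}
\Lambda_j\,\eps_{j+1}^{1/2}\le\min\{1,b_j\}/j.
\end{equation}

\underline{Existence.} Let $\mathcal H$ be the completion of $C_c^\infty(\B^n)$ in the norm $\|\nabla v\|_{L^2(w)}$. Since $w\le1$ and $w^{-1}\in L^1(\B^n)$, we have continuous embeddings $W_0^{1,2}\subset\mathcal H\subset W_0^{1,1}$. The Riesz representation theorem gives $u\in x_1+\mathcal H$ with $\int w\nabla u\cdot\nabla v=0$ for all $v\in\mathcal H$.

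\underline{Uniqueness.} Let $v\in W_0^{1,1}(\B^n)$ have finite energy and satisfy $\div(w\nabla v)=0$. Since $w\nabla v\in L^2$, we may test with $\phi_{j,f}$. By \eqref{eq:tail} and \eqref{eq:eps2},
\[
\Big|\int fv\Big|=\Big|\int(w_j-w)\nabla\phi_{j,f}\cdot\nabla v\Big|\le\frac Cj\|f\|_{L^\infty}\|\nabla v\|_{L^2(w)}.
\]
Letting $j\to\infty$ shows that $v=0$.

\underline{Loss of integrability.} For $v=u-u_j\in\mathcal H$, the two equations and \eqref{eq:tail} give
\[
\int w|\nabla v|^2=\int(w_j-w)\nabla u_j\cdot\nabla v\le C\Lambda_j\eps_{j+1}^{1/2}\|\nabla v\|_{L^2(w)}.
\]
Hence $\|\nabla u-\nabla u_j\|_{L^1(\B^n)}\le C\min\{1,b_j\}/j$. In particular $u_j\to u$ in $L^1$, so $|u|\le1$ by the maximum principle for $u_j$. For each $l$, taking $j>\max\{l,C\}$ gives
\[
\int_{B_l}|\nabla u|\ge b_j-Cb_j/j>0.
\]
Every nonempty open subset of $\B^n$ contains some $B_l$. Part (1) with $F=0$ completes the proof.
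\end{proof}

\appendix

\section{Proof of Theorem~\ref{th:positive}}\label{s:positive}

Throughout, $[w]_{A_2}\le K$. The Hardy--Littlewood maximal operator $M$ is bounded on $L^2(w)$. Hence a solution lies in $L^2_{loc}(w)$ and is approximated in energy by its mollifications, which justifies the test functions used below.

To lose only one power of $K$, we avoid weighted Poincar\'e inequalities. Instead we treat $\nabla u\cdot w\nabla u$ as a div-curl product, in the spirit of \cite{CLMS93}. For $0\le h\in L^1(\R^n)$ define
\[
\mathcal Nh(x)=\sup_{Q\ni x}\av{\sqrt{hw}}_Q\av{\sqrt{h/w}}_Q.
\]
This is an instance of the bilinear maximal function of \cite{LOPTT09}. The first step of the next proof adapts an argument of Lerner \cite{Ler08}.

\begin{lemma}\label{la:N}
Let $0<\eps\le1$, $T>0$ and $\vartheta(\lambda)=\min\{\lambda,T\}^\eps$. Then
\[
\int\mathcal Nh\;\vartheta(\mathcal Nh)\le(CK)^{1+\eps}\int h\,\vartheta(h).
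\]
\end{lemma}

\begin{proof}
Every cube lies in a cube of comparable size from one of finitely many dyadic grids. For a cube $Q\ni x$ of one such grid,
\[
\av{\sqrt{hw}}_Q\av{\sqrt{h/w}}_Q\le K\,M_w\big(\sqrt{h/w}\big)(x)\;M_{1/w}\big(\sqrt{hw}\big)(x).
\]
Here $M_\nu$ is the dyadic maximal operator for the measure $\nu\,dx$, which has norm at most $2$ on $L^2(\nu)$. By Cauchy--Schwarz, $\int\mathcal Nh\le\frac A2\int h$ with $A=CK\ge1$.

Every cube on which the product of averages exceeds $\lambda$ lies in $\Omega_\lambda=\{\mathcal Nh>\lambda\}$. So $\mathcal Nh=\mathcal N(h\one_{\Omega_\lambda})$ on $\Omega_\lambda$, and therefore $\int_{\Omega_\lambda}\mathcal Nh\le\frac A2\int_{\Omega_\lambda}h$. Integrate this against $d\vartheta(\lambda)$, and then split according to whether $Ah<\mathcal Nh$:
\[
\int\mathcal Nh\,\vartheta(\mathcal Nh)\le\frac A2\int h\,\vartheta(\mathcal Nh)\le\frac12\int\mathcal Nh\,\vartheta(\mathcal Nh)+\frac A2\int h\,\vartheta(Ah).
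\]
All terms are finite, and $\vartheta(Ah)\le A^\eps\vartheta(h)$.
\end{proof}

\begin{lemma}\label{la:cacc}
Let $u$ be a solution with $F=0$ in a cube $2Q$, with $\mathcal E:=w|\nabla u|^2\in L^1(2Q)$. Then, for $t=\frac{2n}{2n+1}$,
\[
\av{\mathcal E}_Q\le C\,\big\langle(\mathcal N(\mathcal E\one_{2Q}))^t\big\rangle_{2Q}^{1/t}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the side of $Q$, and let $\mathcal D_k$ be the partition of $2Q$ into $2^{nk}$ equal cubes. Testing with a cutoff times $u-\av u_{2Q}$ gives
\[
\int_Q\mathcal E\le\frac C\ell\int_{2Q}|u-\av u_{2Q}|\,w|\nabla u|.
\]
Telescoping the averages and using the unweighted $L^1$ Poincar\'e inequality,
\[
|u-\av u_{2Q}|\le C\ell\sum_{k\ge0}2^{-k}\sum_{P\in\mathcal D_k}\av{|\nabla u|}_P\one_P\qquad\text{a.e.\ in }2Q.
\]
Put $\pi_P=\av{|\nabla u|}_P\av{w|\nabla u|}_P$, so that $\pi_P\le\mathcal N(\mathcal E\one_{2Q})$ on $P$. Since $t<1$ and $n(\frac1t-1)=\frac12$,
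\[
\av{\mathcal E}_Q\le C\sum_k2^{-k-nk}\Big(\sum_{P\in\mathcal D_k}\pi_P^t\Big)^{1/t}\le C\sum_k2^{-k/2}\big\langle(\mathcal N(\mathcal E\one_{2Q}))^t\big\rangle_{2Q}^{1/t}.\qedhere
\]
\end{proof}

Write $Q_\rho=(-\rho,\rho)^n$. We use the following standard fact twice. If $I\ge0$ is bounded on $[1,2]$ and
\begin{equation}\label{eq:iterate}
I(\rho)\le X(R-\rho)^{-2n}+2^{-2n-1}I(R)\qquad\text{for }1\le\rho<R\le2,
\end{equation}
then $I(1)\le CX$. To see this, iterate along the radii $2-2^{-i}$.

\begin{proposition}\label{pr:RH}
There is $c=c(n)\in(0,1]$ such that, under the assumptions of Lemma~\ref{la:cacc} and with $\eps=c/K$,
\[
\av{\mathcal E^{1+\eps}}_Q\le C\av{\mathcal E}_{2Q}^{1+\eps}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $Q=Q_1$ and $\int_{Q_2}\mathcal E=1$. Fix $1\le\rho<R\le2$, and put $N=\mathcal N(\mathcal E\one_{Q_R})$ and $\lambda_0=2^n(R-\rho)^{-n}$. Divide $Q_\rho$ into equal cubes with side between $(R-\rho)/2$ and $R-\rho$.

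For $\lambda>\lambda_0$, the Calder\'on--Zygmund decomposition of these cubes gives disjoint cubes $P$ that cover almost all of $Q_\rho\cap\{\mathcal E>\lambda\}$ and satisfy
\[
\lambda<\av{\mathcal E}_P\le2^n\lambda,\qquad 2P\subset Q_R.
\]
By Lemma~\ref{la:cacc}, $M(N^t)>(\lambda/C)^t$ on each $P$. The weak type $(1,1)$ inequality then gives
\[
\int_{Q_\rho\cap\{\mathcal E>\lambda\}}\mathcal E\le2^n\lambda\sum_P|P|\le C\lambda^{1-t}\int_{\{CN>\lambda\}}N^t.
\]
Let $\vartheta$ be as in Lemma~\ref{la:N}, and let $I(\rho)=\int_{Q_\rho}\mathcal E\,\vartheta(\mathcal E)$. We integrate against $d\vartheta=\eps\lambda^{\eps-1}\one_{(0,T)}\,d\lambda$, using the trivial bound $1$ for $\lambda\le\lambda_0$. Since $1-t=\frac1{2n+1}$, this gives
\[
I(\rho)\le\lambda_0^\eps+C\eps\int N\,\vartheta(N)\le\lambda_0+C\eps K^{1+\eps}I(R).
\]
Now $\eps K^{1+\eps}\le cK^{1/K}\le2c$. So \eqref{eq:iterate} holds with $X=2^n$ if $c$ is small. Thus $I(1)\le C$, and we let $T\to\infty$.
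\end{proof}

The passage to nonzero $F$ is the comparison argument of Caffarelli and Peral \cite{CP98}, in the form given by Acerbi and Mingione \cite{AM07}. We include it to show that the order of the exponent is preserved.

\begin{proof}[Proof of Theorem~\ref{th:positive}]
Constants may now depend on $n$ and $K$. Take $\eps$ from Proposition~\ref{pr:RH}, and put $\eps'=\eps/3$ and $q=p/2$. The case $p=2$ is Caccioppoli's inequality, so assume $2<p\le2+\eps'$.

Let $d\mu=dx$ if $s=p/2$, and $d\mu=w\,dx$ if $s=1$. In both cases,
\begin{equation}\label{eq:doubling}
\mu(Q)\le K(|Q|/|P|)^2\mu(P)\qquad\text{for cubes }P\subset Q.
\end{equation}
Define $g$ and $f$ by $g\,d\mu=w|\nabla u|^2dx$ and $f\,d\mu=w|F|^2dx$. Then $g^q\,d\mu=w^s|\nabla u|^pdx$, and likewise for $f$. Write $\av\cdot^\mu_Q$ for averages with respect to $\mu$.

If $F=0$ in $2Q$, then
\begin{equation}\label{eq:RHmu}
\av{g^{1+\eps'}}_Q^\mu\le C\big(\av g_{2Q}^\mu\big)^{1+\eps'}.
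\end{equation}
For $d\mu=dx$ this follows directly from Proposition~\ref{pr:RH}. For $d\mu=w\,dx$ it follows from \eqref{eq:doubling} and
\[
\av{\mathcal E^{1+\eps'}w^{-\eps'}}_Q\le\av{\mathcal E^{1+\eps}}_Q^{\frac{1+\eps'}{1+\eps}}\av{w^{-\frac{1+\eps}2}}_Q^{\frac{2\eps'}{1+\eps}}\le C\av{\mathcal E}_{2Q}^{1+\eps'}\av w_Q^{-\eps'}.
\]

Now let $F$ be general and $2Q\subset\frac34\B^n$. Rescale so that $Q=Q_1$. Let $A\ge1$, to be fixed below, and put $h=g+A^{\eps'}f$. Fix $1\le\rho<R\le2$. By \eqref{eq:doubling}, every cube $P$ centered in $Q_\rho$ with half-side between $(R-\rho)/10$ and $R-\rho$ satisfies
\[
\av h_P^\mu\le\lambda_0:=C(R-\rho)^{-2n}\av h_{Q_2}^\mu.
\]
Let $\lambda>\lambda_0$. Around a.e.\ point of $Q_\rho\cap\{g>\lambda\}$, take the largest centered cube $P$ of half-side less than $(R-\rho)/10$ with $\av h_P^\mu=\lambda$. Then $10P\subset Q_R$ and $\av h_{10P}^\mu\le\lambda$. Vitali's lemma gives a disjoint family of these cubes such that the cubes $5P$ cover almost all of $Q_\rho\cap\{g>\lambda\}$.

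On $10P$ write $u=u_1+u_2$, where $u_2$ is the variational solution of \eqref{eq:pde} with zero boundary values. Let $g_1,g_2$ be the corresponding densities. The energy estimate gives
\[
\av{g_2}_{10P}^\mu\le\av f_{10P}^\mu\le A^{-\eps'}\lambda,\qquad\av{g_1}_{10P}^\mu\le4\lambda.
\]
Since $g\le4\max\{g_1,g_2\}$, on $\{g>A\lambda\}$ we have $g\le4g_2+(A\lambda)^{-\eps'}(4g_1)^{1+\eps'}$. Applying \eqref{eq:RHmu} to $u_1$, we get
\[
\int_{5P\cap\{g>A\lambda\}}g\,d\mu\le CA^{-\eps'}\lambda\mu(P)\le CA^{-\eps'}\int_{P\cap\{h>\lambda/2\}}h\,d\mu.
\]
Let $\vartheta=\min\{\cdot,T\}^{q-1}$ and $I(\rho)=\int_{Q_\rho}g\,\vartheta(g)\,d\mu$. Sum over the cubes and integrate against $d\vartheta(A\lambda)$. Since $q-1\le\eps'/2$,
\[
I(\rho)\le(A\lambda_0)^{q-1}\int_{Q_2}g\,d\mu+CA^{-\eps'/2}\int_{Q_R}h\,\vartheta(h)\,d\mu,
\]
with $C$ independent of $A$. Moreover $h\,\vartheta(h)\le4g\,\vartheta(g)+4(A^{\eps'}f)^q$. For $A=A(n,K)$ large enough, the inequality therefore has the form \eqref{eq:iterate}. Iterating, letting $T\to\infty$ and using H\"older's inequality for $f$, we obtain
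\[
\int_Qg^q\,d\mu\le C\int_{2Q}f^q\,d\mu+C\mu(2Q)^{1-q}\Big(\int_{2Q}g\,d\mu\Big)^q.
\]

Return to the original variables, and cover $\frac12\B^n$ by a bounded number of such cubes, with side depending only on $n$. For these, $\mu(2Q)\ge c\,\mu(\B^n)$. Caccioppoli's inequality gives
\[
\int_{\frac34\B^n}g\,d\mu\le C\int_{\B^n}f\,d\mu+C\|u\|_{L^\infty(\B^n)}^2\int_{\B^n}w.
\]
Finally, H\"older's inequality gives, for both choices of $\mu$,
\[
\mu(\B^n)^{1-q}\Big(\int_{\B^n}f\,d\mu\Big)^q\le\int_{\B^n}f^q\,d\mu,\qquad\mu(\B^n)^{1-q}\Big(\int_{\B^n}w\Big)^q\le\int_{\B^n}w^s.
\]
This proves \eqref{eq:CZ} for $2\le p\le2+\eps/3$.
\end{proof}

\end{document}
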